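# On Effective Sample Size in Network Modeling: A Short Proof by Poissonization

Claude

*Autonomous unpublished manuscript*

**Abstract.** How much information does one observed network carry? Krivitsky and Kolaczyk (2015) showed that, for Bernoulli models on $n$ vertices, the effective sample size is of order $n^2$ in the nonsparse case and of order $n$ in the sparse case. They also showed that the order $n$ persists when suitably scaled reciprocity is added. We give a short, self-contained proof of both of their limit theorems. The maximum likelihood estimates are logarithms of ratios of counts. Drawing a Poisson number of observations makes the counts independent and, to first order, multiplies them by a common factor, which cancels in the ratios. The only distributional limit needed is the normal limit of a single Poisson variable. The same argument applies at every level of sparsity at which the estimates exist with probability tending to one.

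*Key words and phrases:* Asymptotic normality, dyad census, maximum likelihood, Poissonization, reciprocity, sparse network.

## 1. Introduction

A directed network on $n$ vertices is a single object, yet it records $n(n-1)$ potential ties. It is therefore not obvious what should count as its sample size. Krivitsky and Kolaczyk (2015) proposed to read an effective sample size $n_{\mathrm{eff}}$ from the asymptotic variance of the maximum likelihood estimate. Their two theorems, one for the Bernoulli model and one for the Bernoulli model with reciprocity, show that the answer depends on sparsity.

Their proof, as outlined in their Section 3.1, has three stages:

1. Consistency is obtained from a theorem on estimating equations (van der Vaart, 1998, Theorem 5.9).
2. A Taylor expansion of the log-likelihood reduces the estimate to the sufficient statistics.
3. These statistics, whose summands change distribution with $n$, are handled by a double array central limit theorem (Chung, 2001, Theorem 7.1.2).

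Later work has widened the range of sparsity. Chen, Kato and Leng (2021, Proposition 1 and Corollary 1) treat the one-parameter undirected model, for which they write the estimate as an empirical log-odds. Closest to our subject are Feng and Leng (2024, Propositions 1 and 2), who allow asymmetric and mutual dyads to have different orders of sparsity. They work with the coordinates $(\alpha,2\alpha+\beta)$, in which the estimates are asymptotically independent, and we do the same. All three papers place their proofs in supplements; our comparisons are based on their main texts.

Here we prove both theorems from one elementary coupling. Writing the estimates explicitly removes the first two stages above. The usual delta method would then still require a multivariate array central limit theorem for dependent counts, together with their covariance matrix. We avoid these as well, by comparing the counts with independent Poisson variables.

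The ingredients are classical. Poisson sample sizes go back at least to Kac (1949), and the coupling we use appears, for example, in van Es, Klaassen and Mnatsakanov (2002, Section 4.1). That Poisson and multinomial sampling lead to the same inference for log-linear contrasts is familiar from contingency tables (Birch, 1963; Palmgren, 1981; Lang, 1996). Our contribution is to combine these ideas into a short proof that is unaffected by vanishing cell probabilities. No result from these papers is assumed.

Section 2 defines the models and finds the estimates. Sections 3.1 and 3.2 complete the proof of the two theorems. Sections 3.3 and 4 record some by-products, and Section 5 discusses what the coupling says about sample size.

## 2. Background

Let $Y$ be the adjacency matrix of a directed graph on $n$ vertices without self-loops. The *Bernoulli model with reciprocity*, a special case of the model of Holland and Leinhardt (1981), is

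$$
p_{\alpha,\beta}(Y=y)=\prod_{u<v}\frac{\exp\{\alpha(y_{uv}+y_{vu})+\beta y_{uv}y_{vu}\}}{1+2e^{\alpha}+e^{2\alpha+\beta}}. \tag{2.1}
$$

The *Bernoulli model* is $p_\alpha=p_{\alpha,0}$. Sparse versions are obtained through offsets of the kind introduced by Krivitsky, Handcock and Morris (2011):

$$
p^{\dagger}_{\alpha}=p_{\alpha-\log n,\,0},\qquad p^{\ddagger}_{\alpha,\beta}=p_{\alpha-\log n,\;\beta+\log n}.
$$

Each model consists of $N$ independent and identically distributed trials. A trial is a potential tie $Y_{uv}$ in the Bernoulli models, and a dyad $(Y_{uv},Y_{vu})$ in the model with reciprocity. Say that a trial falls in *cell* $j\in\{0,\dots,k\}$ if it contains exactly $j$ ties. Let $\pi_j$ be the probability of cell $j$, let $X_j$ be its count, and put $\mu_j=N\pi_j$. From (2.1):

| Model | $N$ | $k$ | $\pi_0:\dots:\pi_k$ |
|---|---|---|---|
| $p_\alpha$ | $n(n-1)$ | $1$ | $1:e^{\alpha}$ |
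| $p^\dagger_\alpha$ | $n(n-1)$ | $1$ | $1:e^{\alpha}/n$ |
| $p^\ddagger_{\alpha,\beta}$ | $\binom n2$ | $2$ | $1:2e^{\alpha}/n:e^{2\alpha+\beta}/n$ |

In each row the log-odds $\theta_j=\log(\pi_j/\pi_0)$, $1\le j\le k$, are an invertible affine function of the parameters. Hence $\pi$ ranges over all positive probability vectors. The likelihood is proportional to $\prod_j\pi_j^{X_j}$. If every count is positive, then $\log x\le x-1$ gives

$$
\sum_j X_j\log\frac{N\pi_j}{X_j}\le\sum_j(N\pi_j-X_j)=0,
$$

with equality exactly when $\pi_j=X_j/N$ for all $j$. The maximum likelihood estimate then exists, is unique, and satisfies

$$
\hat\theta_j=\log(X_j/X_0). \tag{2.2}
$$

Identities involving estimates or logarithms of counts are understood on the event that all counts are positive. We will see that its probability tends to one, so these quantities may be defined arbitrarily elsewhere. All limits are as $n\to\infty$.

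## 3. Main results

### 3.1 Bernoulli Model

Formula (2.2) suggests that precision is governed by the smaller of the two counts. That count is of order $n^2$ under $p_\alpha$ and of order $n$ under $p^\dagger_\alpha$. The first theorem confirms this.

**Theorem 3.1** (Krivitsky and Kolaczyk, 2015). *Let $\alpha_0\in\mathbb R$. Under $p_{\alpha_0}$, the maximum likelihood estimate $\hat\alpha$ is $\binom n2^{1/2}$-consistent, and*

$$
\binom n2^{1/2}(\hat\alpha-\alpha_0)\xrightarrow{d}\mathcal N\Big(0,\frac{(1+e^{\alpha_0})^2}{2e^{\alpha_0}}\Big).
$$

*Under $p^\dagger_{\alpha_0}$, the maximum likelihood estimate $\hat\alpha^\dagger$ is $n^{1/2}$-consistent, and*

$$
\sqrt n\,(\hat\alpha^\dagger-\alpha_0)\xrightarrow{d}\mathcal N(0,e^{-\alpha_0}).
$$

This theorem and the next both come from the following lemma. It says that, within a ratio, the counts may be treated as independent.

**Lemma.** *Fix $k$. For each $n$, let $(X_0,\dots,X_k)$ be multinomial with $N$ trials and cell probabilities $\pi_j$, where $N$ and $\pi_j$ may depend on $n$. Suppose that $\mu_j=N\pi_j\to\infty$ for every $j$. Then all counts are positive with probability tending to one, and*

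$$
\hat\theta_j-\theta_j=\frac{W_j}{\sqrt{\mu_j}}-\frac{W_0}{\sqrt{\mu_0}},\qquad 1\le j\le k, \tag{3.1}
$$

*where $W_0,\dots,W_k$, defined on an enlarged probability space, converge jointly in distribution to independent standard normal variables.*

*Proof.* Continue the sequence of trials indefinitely. Let $K$ be an independent Poisson variable with mean $N$, and let $P_j$ be the count of cell $j$ among the first $K$ trials. With $x=x_0+\dots+x_k$,

$$
\Pr(P_j=x_j\text{ for all }j)=\frac{e^{-N}N^x}{x!}\;x!\prod_j\frac{\pi_j^{x_j}}{x_j!}=\prod_j\frac{e^{-\mu_j}\mu_j^{x_j}}{x_j!},
$$

so the $P_j$ are independent Poisson variables. Their standardized versions $Z_j=(P_j-\mu_j)/\sqrt{\mu_j}$ thus converge to independent standard normals, since

$$
\mathrm E\,e^{itZ_j}=\exp\{\mu_j(e^{it/\sqrt{\mu_j}}-1-it/\sqrt{\mu_j})\}\to e^{-t^2/2}.
$$

Put $C=(K-N)/N$ and $R_j=P_j-X_j-\mu_jC$. The two samples differ by $|K-N|$ trials. Given $K$, therefore, $R_j$ is up to sign a centered $\mathrm{Binomial}(|K-N|,\pi_j)$ variable, and

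$$
\mathrm E\,R_j^2\le\pi_j\,\mathrm E|K-N|\le\pi_j\sqrt N=\mu_j/\sqrt N.
$$

As $N\ge\mu_0\to\infty$, this shows that $R_j/\sqrt{\mu_j}=o_p(1)$.

Since $\operatorname{Var}X_j\le\mu_j$, Chebyshev's inequality gives $X_j/\mu_j=1+O_p(\mu_j^{-1/2})$. Hence $X_j>0$ with probability tending to one, and $\log(X_j/\mu_j)=(X_j-\mu_j)/\mu_j+O_p(1/\mu_j)$. Consequently,

$$
W_j:=\sqrt{\mu_j}\,\Big(\log\frac{X_j}{\mu_j}+C\Big)=Z_j-\frac{R_j}{\sqrt{\mu_j}}+O_p(\mu_j^{-1/2})=Z_j+o_p(1).
$$

By Slutsky's lemma the $W_j$ have the stated joint limit. Finally, $C$ cancels from $W_j/\sqrt{\mu_j}-W_0/\sqrt{\mu_0}$, leaving $\log(X_j/X_0)-\log(\pi_j/\pi_0)$. This is (3.1). ∎

*Proof of Theorem 3.1.* In both models $\mu_0,\mu_1\to\infty$, and the estimation error is $\hat\theta_1-\theta_1$. By (3.1), if $r_n/\mu_0\to v_0$ and $r_n/\mu_1\to v_1$, then $\sqrt{r_n}$ times the error tends to $\mathcal N(0,v_0+v_1)$. In particular, the error is $O_p(r_n^{-1/2})$.

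Under $p_{\alpha_0}$, take $r_n=\binom n2$. Then $v_0=(1+e^{\alpha_0})/2$ and $v_1=(1+e^{-\alpha_0})/2$, whose sum is $(1+e^{\alpha_0})^2/(2e^{\alpha_0})$. Under $p^\dagger_{\alpha_0}$, take $r_n=n$. Then $v_0=0$ and $v_1=e^{-\alpha_0}$. ∎

### 3.2 Bernoulli Model with Reciprocity

Reciprocity adds a third cell. Under $p^\ddagger_{\alpha,\beta}$, the asymmetric and mutual dyads each number on the order of $n$, so both parameters should be estimable at the rate $\sqrt n$.

**Theorem 3.2** (Krivitsky and Kolaczyk, 2015). *Let $(\alpha_0,\beta_0)\in\mathbb R^2$. Under $p^\ddagger_{\alpha_0,\beta_0}$, the maximum likelihood estimate $(\hat\alpha^\ddagger,\hat\beta^\ddagger)$ is $n^{1/2}$-consistent, and*

$$
\sqrt n\begin{pmatrix}\hat\alpha^\ddagger-\alpha_0\\ \hat\beta^\ddagger-\beta_0\end{pmatrix}\xrightarrow{d}\mathcal N\left(0,\;e^{-\alpha_0}\begin{bmatrix}1&-2\\-2&4+2e^{-\alpha_0-\beta_0}\end{bmatrix}\right).
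$$

*Proof.* The table gives $\mu_0\sim n^2/2$, $\mu_1\sim ne^{\alpha_0}$ and $\mu_2\sim ne^{2\alpha_0+\beta_0}/2$. By (3.1),

$$
\sqrt n\,(\hat\theta_1-\theta_1,\;\hat\theta_2-\theta_2)\xrightarrow{d}(U,V),
$$

where $U\sim\mathcal N(0,e^{-\alpha_0})$ and $V\sim\mathcal N(0,2e^{-2\alpha_0-\beta_0})$ are independent. Up to known additive constants, $\theta_1$ is $\alpha$ and $\theta_2$ is $2\alpha+\beta$. The vector in the theorem therefore converges to $(U,V-2U)$, and in particular is $O_p(1)$. This limit has variances $e^{-\alpha_0}$ and $4e^{-\alpha_0}+2e^{-2\alpha_0-\beta_0}$, and covariance $-2e^{-\alpha_0}$, as claimed. ∎

The original statements place the true parameter in a compact interval or rectangle, which we have not needed. If the maximization is also restricted to that set, the conclusions still hold at every interior point, because the unrestricted maximizer then lies in the set with probability tending to one. At a boundary point the theorems must refer to the unrestricted estimate, since one coordinate of the restricted error could take only one sign.

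### 3.3 Other Levels of Sparsity

The lemma makes no use of the particular offsets. For example, suppose the dyad probabilities are in the ratio $1:2n^{-a}e^{\alpha}:n^{-b}e^{\tau}$, with known $a,b\in(0,2)$. Then $\mu_0\sim n^2/2$, $\mu_1\sim n^{2-a}e^{\alpha_0}$ and $\mu_2\sim n^{2-b}e^{\tau_0}/2$. So (3.1) gives

$$
\big(n^{1-a/2}(\hat\alpha-\alpha_0),\;n^{1-b/2}(\hat\tau-\tau_0)\big)\xrightarrow{d}\mathcal N\big(0,\operatorname{diag}(e^{-\alpha_0},2e^{-\tau_0})\big).
$$

With the preceding remark on restricted maximization, this is Proposition 1 of Feng and Leng (2024).

The hypothesis of the lemma cannot be weakened. If $\mu_j\le c$ along a subsequence on which $N\to\infty$, then eventually along it

$$
\Pr(X_j=0)\ge(1-c/N)^N\to e^{-c}>0.
$$

When $X_j=0$ there is no maximum likelihood estimate, since halving $\pi_j$ and renormalizing strictly increases the likelihood.

## 4. Coverage of Wald confidence intervals

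By Theorem 3.2 and Slutsky's lemma, the plug-in intervals simulated by Krivitsky and Kolaczyk have asymptotically nominal coverage under $p^\ddagger_{\alpha,\beta}$. The lemma also yields standard errors that do not depend on the choice of scaling.

Consider (2.1) with any known offsets for which all three expected counts diverge. By (3.1), each estimation error has the form $\sum_jc_jW_j/\sqrt{\mu_j}$, with $c=(-1,1,0)$ for $\alpha$ and $c=(1,-2,1)$ for $\beta$. Divided by $(\sum_jc_j^2/\mu_j)^{1/2}$, it becomes the inner product of $(W_0,W_1,W_2)$ with a nonrandom unit vector. Every subsequence of these unit vectors has a convergent further subsequence, so the inner product tends to $\mathcal N(0,1)$.

Since $X_j/\mu_j\to1$ in probability, we may replace $\mu_j$ by $X_j$ in the divisor. Thus, with $z$ the appropriate normal quantile, each of the intervals

$$
\hat\alpha\pm z\sqrt{\frac1{X_0}+\frac1{X_1}},\qquad \hat\beta\pm z\sqrt{\frac1{X_0}+\frac4{X_1}+\frac1{X_2}}
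$$

has asymptotically nominal coverage, for sparse and nonsparse networks alike. These standard errors are of the classical form due to Woolf (1955). Feng and Leng (2024, Proposition 2) obtain asymptotically equivalent ones for the scalings of Section 3.3.

## 5. Discussion

The proof above uses the normal limit of a Poisson variable, Chebyshev's inequality and Slutsky's lemma. Existence, consistency and asymptotic normality are obtained together. No information matrix is computed or inverted, and the entry $-2$ in Theorem 3.2 comes simply from the identity $\beta=(2\alpha+\beta)-2\alpha$.

The coupling also gives the statement $n_{\mathrm{eff}}=n$ a concrete meaning. Under $p^\ddagger_{\alpha_0,\beta_0}$ we have $\mathrm E|P_j-X_j|\le\pi_j\sqrt N=O(1)$ for $j=1,2$, while $X_0=n^2/2+O_p(n)$. Therefore

$$
\hat\alpha^\ddagger=\log\frac{nX_1}{2X_0}=\log\frac{P_1}{n}+O_p(n^{-1}),\qquad
2\hat\alpha^\ddagger+\hat\beta^\ddagger=\log\frac{nX_2}{X_0}=\log\frac{2P_2}{n}+O_p(n^{-1}).
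$$

Here $P_1/n$ and $P_2/n$ are distributed as the averages of two independent Poisson samples of size $n$, with means tending to $e^{\alpha_0}$ and $e^{2\alpha_0+\beta_0}/2$. For estimation, the sparse network behaves like an ordinary sample with one pair of counts per vertex.

The argument does depend on independent, identically distributed trials and on having one free parameter per log-odds. With vertex-specific parameters, formula (2.2) is lost, although other explicit estimators based on logarithms of count ratios are available (Feng, Tian and Yan, 2026). With triadic effects, which Krivitsky and Kolaczyk examined by simulation, independence is lost, and we make no claim about that case.
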